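\documentclass{amsart}

\usepackage{amssymb,amsmath,mathtools}
\usepackage{enumerate}
\usepackage[colorlinks,linkcolor={blue},citecolor={blue},urlcolor={purple}]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\MR}{\mathrm{MR}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\dist}{dist}

\allowdisplaybreaks

\begin{document}

\title[The sharp range of maximal regularity]{The sharp range of maximal regularity\\ for operators in divergence form}
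\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the exponents $p$ to which Lions' maximal regularity theorem extends when the operators are only measurable in time. If $\lambda$ and $\Lambda$ are the coercivity and boundedness constants, then maximal $L^p$-regularity on $V^*$ holds for $|1-2/p|<\lambda/\Lambda$, and for $|1-2/p|<2\sqrt{\lambda\Lambda}/(\lambda+\Lambda)$ in the symmetric case. Both ranges are optimal, endpoints included, for operators in divergence form on $\R^d$ with a scalar coefficient, for all $d\geq1$ and $\lambda<\Lambda$. In the symmetric case the coefficient is real. The forcing term in the counterexamples is a test function, and the solution also fails to be in $H^\nu(0,1;L^2(\R^d))$ for every $\nu>1/2$. The positive result rests on the best constant $p/(2\sqrt{p-1})$ in de Simon's inequality for self-adjoint operators.
\end{abstract}

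\maketitle

\section{Introduction}

Consider a Gelfand triple $V\hookrightarrow H\hookrightarrow V^*$ of complex Hilbert spaces, with $V^*$ the antidual of $V$, and the Cauchy problem
\begin{equation}\label{eq:CP}\tag{CP}
\left\{
\begin{aligned}
u'+\A u&=f\quad\text{on }(0,1),\\
u(0)&=0.
\end{aligned}\right.
\end{equation}
Throughout, $0<\lambda<\Lambda$ are fixed and $\A\colon(0,1)\to\mathcal{L}(V,V^*)$ is a strongly measurable family with
\begin{equation}\label{eq:bounds}
\|\A(t)v\|_{V^*}\leq\Lambda\|v\|_V,\qquad \Re\langle\A(t)v,v\rangle\geq\lambda\|v\|_V^2\qquad(v\in V).
\end{equation}
We call $\A$ \emph{symmetric} if $\langle\A(t)v,w\rangle=\overline{\langle\A(t)w,v\rangle}$ for all $t,v,w$. For $p\in(1,\infty)$ we say that $\A$ has \emph{maximal $L^p$-regularity} if for each $f\in L^p(0,1;V^*)$ problem \eqref{eq:CP} has exactly one solution in
\[
\MR_p=L^p(0,1;V)\cap W^{1,p}(0,1;V^*).
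\]
A theorem of Lions \cite{Lions} says that this is always so for $p=2$. Following Bechtel, Mooney and Veraar \cite{BMV}, we ask what else can be deduced from \eqref{eq:bounds}.

\begin{problem}\label{problem1}
For which $p$ do the bounds \eqref{eq:bounds} imply maximal $L^p$-regularity? Is the answer different for symmetric $\A$?
\end{problem}

\begin{problem}\label{problem2}
If $f\in L^2(0,1;H)$, how smooth is Lions' solution as a function with values in $H$? In particular, is $u'\in L^2(0,1;H)$?
\end{problem}

Regularity in time helps with both problems. If $\A$ is continuous in the operator norm, then it has maximal $L^p$-regularity for all $p$ \cite{PS}. H\"older continuity of order larger than $1/2$ gives $u'\in L^2(0,1;H)$ \cite{OS}, whereas order $1/2$ does not \cite{Fackler}; see \cite{ADF} for a survey. For measurable $\A$, Disser, ter Elst and Rehberg \cite{DER} used Sneiberg's theorem to obtain maximal $L^p$-regularity in a small interval around $2$.

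The main case of interest is $H=L^2(\R^d)$, $V=H^1(\R^d)$ and
\begin{equation}\label{eq:P}\tag{P}
\left\{
\begin{aligned}
u'-\div(B\nabla u)&=f\quad\text{on }(0,1),\\
u(0)&=0,
\end{aligned}\right.
\end{equation}
where $B\colon(0,1)\times\R^d\to\C^{d\times d}$ is measurable and
\begin{equation}\label{eq:elliptic}
|B(t,x)\xi|\leq\Lambda|\xi|,\qquad\Re B(t,x)\xi\cdot\overline{\xi}\geq\lambda|\xi|^2\qquad(\xi\in\C^d).
\end{equation}
With the norm $\|v\|_V^2=\|v\|_2^2+\|\nabla v\|_2^2$, the family $\A(t)=\lambda-\div B(t)\nabla$ satisfies \eqref{eq:bounds} with the same constants, and it is symmetric if $B$ is Hermitian. Multiplication by $e^{-\lambda t}$ turns \eqref{eq:P} into \eqref{eq:CP}, so we use the same terminology for both.

It was shown in \cite[Thm.~2.5]{BMV} that for $d\geq2$ and each $p\neq2$ there is some elliptic $B$ for which \eqref{eq:P} does not have maximal $L^p$-regularity. By \cite[Thm.~2.7]{BMV}, for each $\nu>1/2$ there is also an example with $u\notin H^\nu(0,1;L^2(\R^d))$. These coefficients are complex and non-Hermitian, and their ellipticity ratio is not specified. They come from the unbounded solutions of Mooney \cite{Mooney}, a mechanism which the maximum principle excludes for real coefficients. The Hermitian case and the case $d=1$ were left open in \cite{BMV}.

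There has been recent progress in three directions. Auscher, Egert and Kosmala \cite{AEK} constructed unbounded solutions for $d=1$, again with complex coefficients. Niebel \cite{Niebel} showed that $u'\in L^2(0,1;L^2(\R^d))$ can fail for a real scalar coefficient which is $1/2$-H\"older continuous in time. Dong and Li \cite{DL}, improving on Krylov \cite{Krylov}, studied the estimate for $\partial_xu$ in the \emph{space-time} norm $L^p((0,1)\times\R)$ for real coefficients. They proved that it fails when $|1-2/p|=\sqrt{\lambda/\Lambda}$, and that it holds in an interval around $2$ whose length is of the same order. Their examples do not decide Problem~\ref{problem1}, in which the spatial norm remains $L^2$. In fact, we will see that maximal $L^p$-regularity does hold at their exponents.

In this paper we solve Problem~\ref{problem1} completely. Put
\begin{equation}\label{eq:sigma}
\sigma=\frac{\lambda}{\Lambda}\ \text{ in general},\qquad
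\sigma=\frac{2\sqrt{\lambda\Lambda}}{\lambda+\Lambda}\ \text{ in the symmetric case},\qquad
p_\pm=\frac{2}{1\mp\sigma}.
\end{equation}
The answer is that
\[
\text{\eqref{eq:bounds} implies maximal $L^p$-regularity}\quad\Longleftrightarrow\quad p_-<p<p_+.
\]
Sufficiency holds for every Gelfand triple and is proved in Theorem~\ref{thm:positive}, together with a weak-type bound at $p_+$. Necessity is Theorem~\ref{thm:sharp}. There we give a single coefficient $B$ for which \eqref{eq:P} has maximal $L^p$-regularity for exactly these $p$. In the symmetric case $B$ is a real scalar and $d\geq1$ is arbitrary. In the general case $B$ can be a complex scalar ($d\geq1$) or a real matrix ($d\geq2$). Thus real differential operators behave no better than abstract forms. For example, the bounds guarantee maximal $L^4$-regularity if and only if $\Lambda/\lambda<2$ in general, and if and only if $\Lambda/\lambda<7+4\sqrt3$ in the symmetric case. Since $p_\pm\to2$ as $\Lambda/\lambda\to\infty$, this contains \cite[Thm.~2.5]{BMV}. Concerning Problem~\ref{problem2}, Theorem~\ref{thm:time} shows that the same example can be made to violate $u\in H^\nu(0,1;L^2(\R^d))$ for all $\nu>1/2$ at once.

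For the positive result we perturb a multiple of the duality map, as Meyers \cite{Meyers} and Gr\"oger \cite{Groeger} did for elliptic equations. The new ingredient is the exact value of the maximal regularity constant for self-adjoint operators on Hilbert spaces (Theorem~\ref{thm:constant}). Quantitative bounds in a different setting, namely in space-time norms for generators of contraction semigroups, were recently given in \cite{EGH}. The counterexample is a staircase laminate in the sense of Faraco \cite{Faraco} and Astala, Faraco and Sz\'ekelyhidi \cite{AFS}. As in \cite{DL}, oscillations in time change the flux and oscillations in space change the gradient. Our staircase differs from the one in \cite{DL} in two respects. The oscillations in time are synchronized over space, so that the whole norm $\|\nabla u(t)\|_2$ concentrates on a small set of times. Moreover, the iteration carries two ratios of flux to gradient instead of one, which allows it to reach the exponent $p_+$.

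\section{Sharp maximal regularity in Hilbert spaces}

\subsection{Known positive results}

We use two classical theorems.

\begin{theorem}[Lions \cite{Lions}]\label{thm:Lions}
Every family $\A$ satisfying \eqref{eq:bounds} has maximal $L^2$-regularity.
\end{theorem}

By \emph{the solution} for a forcing term in $L^2(0,1;V^*)$ we mean the one in $\MR_2$. Functions $u,z\in\MR_2$ are continuous in $H$, and $(u,z)_H$ is absolutely continuous with derivative $\langle u',z\rangle+\overline{\langle z',u\rangle}$.

\begin{theorem}[de Simon \cite{dS}; see also {\cite[Ch.~17]{HNVW}}]\label{thm:deSimon}
Let $L$ be a non-negative self-adjoint operator on a Hilbert space $X$, let $T\in(0,\infty)$ and $p\in(1,\infty)$. For each $g\in L^p(0,T;X)$ the problem $u'+Lu=g$, $u(0)=0$, has a unique solution in $W^{1,p}(0,T;X)\cap L^p(0,T;D(L))$. The operator
\[
\M_Lg(t):=Lu(t)=L\int_0^te^{-(t-s)L}g(s)\,ds
\]
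is bounded on $L^p(0,T;X)$.
\end{theorem}

\subsection{Positive result concerning Problem \ref{problem1}}

We first compute the constant in Theorem~\ref{thm:deSimon}. The idea is to differentiate $\int_0^\infty\|Le^{-rL}u(t)\|^p\,dr$, which is the $p$-th power of the usual seminorm of the trace space, along the solution. For the endpoint we need other functions than powers.

\begin{lemma}\label{lem:key}
Let $X$, $L$, $T$ be as in Theorem~\ref{thm:deSimon}. Let $\omega\colon[0,\infty)\to[0,\infty)$ be continuous, and put $\Phi(a)=\int_0^a\omega$ and $\Psi(a)=\int_0^a\omega^2$. If $g\in L^2(0,T;X)$ and $v=\M_Lg$, then
\begin{equation}\label{eq:key}
\int_0^T\Phi(\|v\|^2)\,dt\leq\int_0^T\Psi(\|v\|^2)^{1/2}\,\|g\|\,dt.
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1}: the spectrum of $L$ is a compact subset of $(0,\infty)$.
For $x\in X$ and $r\geq0$ let $\rho_x(r)=\|e^{-rL}x\|^2$. This function decreases from $\|x\|^2$ to $0$, and
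\[
-\rho_x'(r)=2\|L^{1/2}e^{-rL}x\|^2 .
\]
Define
\[
\mathcal{E}(x)=\int_0^\infty\Phi(\rho_x(r))\,dr\geq0 .
\]
Since $\Phi$ is $C^1$, $\Phi(0)=0$ and $\|e^{-rL}\|$ decays exponentially, $\mathcal{E}$ is a $C^1$-function on $X$, regarded as a real space. Its derivative in the direction $Ly$ is
\[
D\mathcal{E}(x)Ly=2\int_0^\infty\omega(\rho_x(r))\Re\big(L^{1/2}e^{-rL}x,L^{1/2}e^{-rL}y\big)\,dr.
\]
For $y=x$ this gives
\[
D\mathcal{E}(x)Lx=-\int_0^\infty\omega(\rho_x)\rho_x'\,dr=\Phi(\|x\|^2).
\]
For general $y$, the Cauchy--Schwarz inequality gives
\[
|D\mathcal{E}(x)Ly|\leq\Big(-\int_0^\infty\omega(\rho_x)^2\rho_x'\,dr\Big)^{1/2}\Big(-\int_0^\infty\rho_y'\,dr\Big)^{1/2}=\Psi(\|x\|^2)^{1/2}\|y\|.
\]
Now $v\in W^{1,2}(0,T;X)$ satisfies $v'=Lg-Lv$ and $v(0)=0$. Hence
\[
0\leq\mathcal{E}(v(T))=\int_0^TD\mathcal{E}(v)(Lg-Lv)\,dt\leq\int_0^T\Big(\Psi(\|v\|^2)^{1/2}\|g\|-\Phi(\|v\|^2)\Big)\,dt .
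\]

\noindent\textbf{Step 2}: the general case.
Let $P_n=\one_{[1/n,n]}(L)$. Then $P_nv=\M_L(P_ng)$, and Step~1 applies on $P_nX$. Since $\Psi$ is nondecreasing, $\int_0^T\Phi(\|P_nv\|^2)\,dt$ is at most the right-hand side of \eqref{eq:key}. For almost every $t$ the vector $v(t)$ is in the range of $L$, so $\|P_nv(t)\|$ increases to $\|v(t)\|$. Monotone convergence finishes the proof.
\end{proof}

\begin{theorem}[The constant in de Simon's inequality]\label{thm:constant}
In the situation of Theorem~\ref{thm:deSimon}, the norm of $\M_L$ on $L^p(0,T;X)$ is at most
\[
C_p:=\frac{p}{2\sqrt{p-1}}=\Big(1-\Big(1-\frac2p\Big)^2\Big)^{-1/2}.
\]
\end{theorem}

We will see in Remark~\ref{rem:constant} that $C_p$ is best possible.

\begin{proof}
For $p\geq2$ take $\omega(a)=a^{p/2-1}$. Then \eqref{eq:key} and H\"older's inequality give
\[
\frac2p\|v\|_{L^p}^p\leq\frac1{\sqrt{p-1}}\|v\|_{L^p}^{p-1}\|g\|_{L^p},
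\]
and $\|v\|_{L^p}$ is finite by Theorem~\ref{thm:deSimon}. The adjoint of $\M_L$ is $\M_L$ conjugated with the reflection $t\mapsto T-t$, and $C_{p'}=C_p$. So the case $p<2$ follows by duality.
\end{proof}

\begin{theorem}[Extrapolation of maximal regularity]\label{thm:positive}
Let $\A$ satisfy \eqref{eq:bounds}, and let $\sigma$ and $p_\pm$ be given by \eqref{eq:sigma}. Put $k=\sqrt{1-\sigma^2}$. Put $c=\Lambda^2/\lambda$ in general and $c=(\lambda+\Lambda)/2$ in the symmetric case.
\begin{enumerate}[(i)]
\item If $p_-<p<p_+$, then $\A$ has maximal $L^p$-regularity, and
\[
\|u\|_{L^p(0,1;V)}\leq\frac{1}{c\,(C_p^{-1}-k)}\|f\|_{L^p(0,1;V^*)}.
\]
\item If $f\in L^q(0,1;V^*)$ for some $q>p_+$, then the solution belongs to the weak space $L^{p_+,\infty}(0,1;V)$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Step 1}: a fixed point equation.
Let $L\colon V\to V^*$ be the isometry $\langle Lw,z\rangle=(w,z)_V$. The inner product of $X=V^*$ is $(x,y)_X=\langle x,L^{-1}y\rangle$, so that $(w,Lz)_X=(w,z)_H$ for $w,z\in V$. As an operator in $X$ with domain $V$, the map $L$ is therefore symmetric and non-negative. It is also onto, and hence self-adjoint.

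Let $Z(t)=\Id-c^{-1}\A(t)L^{-1}$. We claim that $\|Z(t)\|_{\mathcal{L}(X)}\leq k$. In general, \eqref{eq:bounds} gives
\[
\|Z(t)Lw\|_X^2=\|w\|_V^2-\frac2c\Re\langle\A(t)w,w\rangle+\frac1{c^2}\|\A(t)w\|_X^2\leq\Big(1-\frac{\lambda^2}{\Lambda^2}\Big)\|w\|_V^2 .
\]
In the symmetric case $L^{-1}\A(t)$ is self-adjoint on $V$ with spectrum in $[\lambda,\Lambda]$, whence $\|Z(t)\|\leq(\Lambda-\lambda)/(\Lambda+\lambda)=k$.

The equation in \eqref{eq:CP} can be written as $u'+cLu=f+Z\,cLu$. By Theorem~\ref{thm:deSimon}, the map $u\mapsto v=cLu$ is thus a bijection between the solutions of \eqref{eq:CP} in $\MR_p$ and the solutions $v\in L^p(0,1;X)$ of
\begin{equation}\label{eq:fixed}
v=\M_{cL}(f+Zv).
\end{equation}

\noindent\textbf{Step 2}: proof of (i).
The condition $p_-<p<p_+$ means $|1-2/p|<\sigma$, which is equivalent to $kC_p<1$. By Theorem~\ref{thm:constant}, the right-hand side of \eqref{eq:fixed} is then a strict contraction on $L^p(0,1;X)$. Its fixed point satisfies $\|v\|_{L^p}\leq C_p(\|f\|_{L^p}+k\|v\|_{L^p})$, and $\|v\|_X=c\|u\|_V$.

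\noindent\textbf{Step 3}: proof of (ii).
Let $p=p_+$, so that $k=2\sqrt{p-1}/p$, and write $y(t)=\|v(t)\|_X$. By (i) we have $y\in L^r(0,1)$ for all $r<p$. As $(p-1)q'<p$, the number $J=\int_0^1y^{p-1}\|f\|\,dt$ is finite. Fix $\tau>0$ and apply Lemma~\ref{lem:key} to \eqref{eq:fixed} with $\omega(a)=\min(a,\tau^2)^{p/2-1}$. Both $\Phi(y^2)$ and $y\Psi(y^2)^{1/2}$ are at most $\tau^{p-2}y^2$ and hence integrable, and $\Psi(y^2)^{1/2}\leq y^{p-1}$. We obtain
\[
\int_0^1\Big(\Phi(y^2)-ky\Psi(y^2)^{1/2}\Big)\,dt\leq J.
\]
The integrand vanishes where $y\leq\tau$. Where $y^2=\tau^2(1+z)$ with $z>0$, it equals $\tau^p(\alpha-\beta)$ with
\[
\alpha=\frac2p+z,\qquad\beta=k\Big((1+z)\Big(\frac1{p-1}+z\Big)\Big)^{1/2}.
\]
One computes $\alpha^2-\beta^2=\sigma^2z^2$. Thus $\alpha-\beta\geq\sigma^2z^2/(2\alpha)$, which is positive, and at least $\sigma^2/4$ if $z\geq1$. It follows that $\tau^p\,|\{y\geq\sqrt2\tau\}|\leq4J/\sigma^2$ for all $\tau>0$.
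\end{proof}

\subsection{A preliminary construction}

From now on $p=p_+$. We treat three settings simultaneously. In each of them we specify a set $\Gamma\subseteq\C$ and, for $z\in\C$, a $d\times d$ matrix $[z]$.
\begin{itemize}
\item[(R)] \emph{Real scalars.} Here $d\geq1$, $\sigma=2\sqrt{\lambda\Lambda}/(\lambda+\Lambda)$, $\Gamma=[\lambda,\Lambda]$ and $[z]=z\,\Id$.
\item[(C)] \emph{Complex scalars.} Here $d\geq1$, $\sigma=\lambda/\Lambda$, $\Gamma=\{z:\Re z\geq\lambda,\ |z|\leq\Lambda\}$ and $[z]=z\,\Id$.
\item[(M)] \emph{Real matrices.} Here $d\geq2$, $\sigma$ and $\Gamma$ are as in (C), and $[z]=(\Re z)\Id+(\Im z)(e_2e_1^\top-e_1e_2^\top)$.
\end{itemize}
In all cases $z\mapsto[z]$ is $\R$-linear, $[1]=\Id$, $[z]^*=[\overline z]$, and $[z]$ satisfies \eqref{eq:elliptic} when $z\in\Gamma$. Put $\iota(z)=[z]e_1$. Then
\[
|\iota(z)|=|z|,\qquad[b]\,\iota(z)=\iota(bz)\qquad(b,z\in\C),
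\]
and $\iota(z)$ is a complex multiple of a unit vector in $\R^d$. We let $b_0=(\lambda+\Lambda)/2$. This is an interior point of $\Gamma$, relative to $\R$ in case (R).

The specific value of $p$ enters through the following algebraic fact.

\begin{lemma}\label{lem:algebra}
There are distinct $m_1,m_2\in\C\setminus\{0\}$, real in case \textup{(R)}, such that
\[
b_i:=m_i\Big(1-\frac2p\,\frac{\overline{m_j}}{\overline{m_j}-\overline{m_i}}\Big)\in\Gamma\qquad\text{whenever }\{i,j\}=\{1,2\}.
\]
\end{lemma}

\begin{proof}
In case (R) let $\kappa=\sqrt{\Lambda/\lambda}$, so that $2/p=1-\sigma=(\kappa-1)^2/(\kappa^2+1)$. Take $m_1=\lambda(\kappa^2+1)/(\kappa+1)$ and $m_2=\kappa m_1$. Then
\[
b_1=m_1\Big(1-\frac{\kappa(\kappa-1)}{\kappa^2+1}\Big)=\lambda,\qquad b_2=m_2\Big(1+\frac{\kappa-1}{\kappa^2+1}\Big)=\Lambda .
\]
In the other cases write $\lambda/\Lambda=\cos2\vartheta$ with $\vartheta\in(0,\pi/4)$, so that $2/p=2\sin^2\vartheta$. Take $m_1=\Lambda e^{\mathrm{i}\vartheta}/\cos\vartheta$ and $m_2=\overline{m_1}$. Then
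\[
b_1=m_1\big(1+\mathrm{i}e^{\mathrm{i}\vartheta}\sin\vartheta\big)=\Lambda e^{2\mathrm{i}\vartheta},\qquad b_2=\overline{b_1}.
\]
Both numbers have modulus $\Lambda$ and real part $\lambda$.
\end{proof}

Let $Q=(0,1)^d$ and let $I\subseteq(0,1)$ be an open interval. Consider the linear subspace
\[
\G=\{(\nabla\div\varphi,\partial_t\varphi):\varphi\in C_c^\infty(I\times Q;\C^d)\}
\]
of $L^2(I\times Q;\C^d)^2$. Its elements are pairs of a gradient and a flux, because $\psi=\div\varphi$ satisfies $\partial_t\psi=\div\partial_t\varphi$. The next lemma gives the two kinds of oscillation that we use.

\begin{lemma}\label{lem:osc}
Let $E\subseteq I$ be measurable, $\theta\in[0,1]$ and $\eps>0$.
\begin{enumerate}[(a)]
\item For each $y\in L^\infty(Q)$ there is a measurable $E'\subseteq E$ with $|E'|=\theta|E|$ and
\[
\dist\Big(\big(0,\ (\one_{E'}-\theta\one_E)(t)\,\iota(y(x))\big),\G\Big)<\eps.
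\]
\item For each measurable $S\subseteq Q$ and $z\in\C$ there is a measurable $S'\subseteq S$ with $|S'|=\theta|S|$ and
\[
\dist\Big(\big(\one_E(t)(\one_{S'}-\theta\one_S)(x)\,\iota(z),\ 0\big),\G\Big)<\eps.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h$ be the $1$-periodic function that equals $\one_{[0,\theta)}-\theta$ on $[0,1)$. We use the standard fact that for a bounded $1$-periodic function $g$ and a unit vector $e\in\R^d$, the functions $g(nx\cdot e)$ converge weakly$^*$ to the mean of $g$ as $n\to\infty$.

We start with (b). Write $\iota(z)=\alpha e$ with $\alpha\in\C$ and a unit vector $e\in\R^d$. Let $S_n$ be the set of $x\in S$ with $nx\cdot e\in[0,\theta)+\mathbb{Z}$. Then $\one_{S_n}-\theta\one_S=\one_Sh(nx\cdot e)$, and so $|S_n|\to\theta|S|$. Given $\delta>0$, choose $\chi\in C_c^\infty(I\times Q)$ with $\|\chi-\one_{E\times S}\|_2<\delta$. Then choose a smooth $1$-periodic $h_0$ of mean zero with $\|\chi\|_\infty\|h-h_0\|_{L^2(0,1)}<\delta$. It follows that
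\[
\limsup_{n\to\infty}\|\one_{E\times S}\,h(nx\cdot e)-\chi\,h_0(nx\cdot e)\|_2\leq2\delta .
\]
Let $h_2$ be periodic with $h_2''=h_0$, and put $\varphi_n=n^{-2}\chi\,h_2(nx\cdot e)\,\alpha e$. Uniformly on $I\times Q$ we have
\[
\nabla\div\varphi_n=\chi\,h_0(nx\cdot e)\,\iota(z)+O(1/n),\qquad\partial_t\varphi_n=O(1/n^2).
\]
Since $\delta$ is arbitrary, the distance in (b), with $S_n$ in place of $S'$, tends to zero. For large $n$ we obtain $S'$ from $S_n$ by adding or removing a subset of $S$ of measure $\big||S_n|-\theta|S|\big|$.

For (a) use $E_n=\{t\in E:nt\in[0,\theta)+\mathbb{Z}\}$, and let $\chi\in C_c^\infty(I\times Q;\C^d)$ approximate $\one_E\,\iota(y)$. Choose $h_0$ as before, let $h_1$ be periodic with $h_1'=h_0$, and put $\varphi_n=n^{-1}\chi\,h_1(nt)$. Then $\partial_t\varphi_n=\chi\,h_0(nt)+O(1/n)$ and $\nabla\div\varphi_n=O(1/n)$, and we conclude in the same way.
\end{proof}

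A \emph{block on $I$ with defect $\eps$} is a pair consisting of $\varphi\in C_c^\infty(I\times Q;\C^d)$ and a measurable $b\colon I\times Q\to\Gamma$ such that
\begin{equation}\label{eq:defect}
R:=b_0e_1+\partial_t\varphi-[b](e_1+\nabla\div\varphi)\quad\text{satisfies}\quad\|R\|_{L^2(I\times Q)}\leq\eps .
\end{equation}
This says that $x_1+\div\varphi$ almost solves the homogeneous equation with coefficient $[b]$ on $I\times Q$. The pair $(0,b_0)$ is a block with any defect.

\begin{proposition}\label{prop:block}
There is $c_0>0$ such that for all $I$, $K\geq1$ and $\eps>0$ there is a block $(\varphi,b)$ on $I$ with defect $\eps$ and
\begin{equation}\label{eq:blocklarge}
\int_I\min\big(\|e_1+\nabla\div\varphi(t)\|_{L^2(Q)},K\big)^p\,dt\geq c_0|I|\log K-1.
\end{equation}
\end{proposition}

\begin{proof}
We construct simple functions $v,w\colon I\times Q\to\C$ such that $\iota(v)$ and $\iota(w)$ approximate the gradient $e_1+\nabla\div\varphi$ and the flux $b_0e_1+\partial_t\varphi$. Implicit constants depend only on $\lambda$, $\Lambda$ and the setting.

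\noindent\textbf{Step 1}: parameters.
Fix $\theta_0\in(0,1)$ so small that the number $b_*$ defined by
\[
\frac{\theta_0}{m_1}+\frac{1-\theta_0}{b_*}=\frac1{b_0}
\]
belongs to $\Gamma$. Let $\ell>p\log K$ be large. Let $N$ be an integer so large that $s=\ell/N$ is small and $s\ell\leq1$. For $\{i,j\}=\{1,2\}$ define $\theta_i\in(0,1)$ and $r_i\in\C$ by
\[
\theta_i=\frac{2s}p\,\frac{|m_j|^2}{|m_j-m_i|^2},\qquad\frac1{r_i}=\frac{1-\theta_i}{m_i}+\frac{\theta_i}{m_j}.
\]
Then $r_i=m_i+\theta_im_i(m_j-m_i)/m_j+O(s^2)$. With $b_i$ from Lemma~\ref{lem:algebra} this gives
\begin{equation}\label{eq:stop}
m_i-\frac{r_i-m_i}{s}=b_i+O(s).
\end{equation}
The numbers $r_i/m_i$ and $r_i/m_j$ have mean $1$ with respect to the weights $1-\theta_i$ and $\theta_i$. Their second moment is therefore
\begin{equation}\label{eq:growth}
\begin{aligned}
\gamma_i&:=(1-\theta_i)\Big|\frac{r_i}{m_i}\Big|^2+\theta_i\Big|\frac{r_i}{m_j}\Big|^2\\
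&\phantom{:}=1+\theta_i(1-\theta_i)|r_i|^2\Big|\frac1{m_j}-\frac1{m_i}\Big|^2=1+\frac{2s}p+O(s^2).
\end{aligned}
\end{equation}

\noindent\textbf{Step 2}: the staircase.
We define a set $D\subseteq Q$ and, for $0\leq n\leq N$, sets $E_n\subseteq I$, simple functions $v_n,w_n$ on $Q$ and partitions $D=D_n^1\cup D_n^2$ such that
\begin{equation}\label{eq:invariant}
w_n=m_iv_n\ \text{ on }D_n^i,\qquad (v_n,w_n)=(b_0/b_*,b_0)\ \text{ on }Q\setminus D.
\end{equation}
We will apply Lemma~\ref{lem:osc} finitely many times. We do so with errors whose sum is less than a number $\delta>0$, which is chosen in Step~4.

Let $D$ be the set given by Lemma~\ref{lem:osc}(b) for $E=I$, $S=Q$, $\theta=\theta_0$ and $z=b_0/m_1-b_0/b_*$. Put
\[
E_0=I,\quad D_0^1=D,\quad D_0^2=\emptyset,\quad w_0=b_0,\quad v_0=1+(\one_D-\theta_0)z .
\]
Then $v_0=b_0/m_1$ on $D$ and $v_0=b_0/b_*$ off $D$, so \eqref{eq:invariant} holds for $n=0$.

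Suppose that stage $n<N$ is complete. We first split the flux in time. Put $w_{n+1}=r_iv_n$ on $D_n^i$ and $w_{n+1}=b_0$ off $D$. Let $E_{n+1}\subseteq E_n$ be given by Lemma~\ref{lem:osc}(a) for $\theta=1/(1+s)$ and $y=(1+s)(w_{n+1}-w_n)/s$. The corresponding increment is
\[
W_n:=(\one_{E_{n+1}}-\theta\one_{E_n})\,y=\Big(\one_{E_{n+1}}-\frac1s\one_{E_n\setminus E_{n+1}}\Big)(w_{n+1}-w_n).
\]
Next we split the gradient in space. The set $D$ is a finite disjoint union of sets $S=D_n^i\cap\{v_n=a\}$. For each of them let $S'\subseteq S$ be given by Lemma~\ref{lem:osc}(b) for $E=E_{n+1}$, $\theta=\theta_i$ and $z=r_ia(1/m_j-1/m_i)$. On $S$ put
\[
v_{n+1}=v_n+(\one_{S'}-\theta_i\one_S)z=
\begin{cases}
r_ia/m_j&\text{on }S',\\
r_ia/m_i&\text{on }S\setminus S'.
\end{cases}
\]
Assign $S'$ to $D_{n+1}^j$ and $S\setminus S'$ to $D_{n+1}^i$, and put $v_{n+1}=v_n$ off $D$. Since $w_{n+1}=r_ia$ on $S$, we have \eqref{eq:invariant} at stage $n+1$.

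Finally, define
\[
v=v_0+\sum_{n<N}\one_{E_{n+1}}(v_{n+1}-v_n),\qquad w=b_0+\sum_{n<N}W_n .
\]
As $\G$ is a linear space and $\iota$ is $\R$-linear, there is $\varphi\in C_c^\infty(I\times Q;\C^d)$ with
\begin{equation}\label{eq:approx}
\|e_1+\nabla\div\varphi-\iota(v)\|_2<\delta,\qquad\|b_0e_1+\partial_t\varphi-\iota(w)\|_2<\delta .
\end{equation}
The sums telescope, and we find
\begin{equation}\label{eq:values}
(v,w)(t)=
\begin{cases}
\big(v_n,\ w_n-(w_{n+1}-w_n)/s\big)&\text{if }t\in E_n\setminus E_{n+1},\ n<N,\\
(v_N,w_N)&\text{if }t\in E_N.
\end{cases}
\end{equation}

\noindent\textbf{Step 3}: estimates for $v$ and $w$.
By construction, $|E_n|=(1+s)^{-n}|I|$, $\int_D|v_0|^2=\theta_0|b_0/m_1|^2$ and
\[
\int_D|v_{n+1}|^2=\gamma_1\int_{D_n^1}|v_n|^2+\gamma_2\int_{D_n^2}|v_n|^2 .
\]
Using \eqref{eq:growth} and $ns^2\leq s\ell\leq1$, we obtain
\begin{equation}\label{eq:sizes}
\|v_n\|_{L^2(Q)}\simeq e^{ns/p},\qquad|E_n|\simeq e^{-ns}|I|,\qquad|E_n\setminus E_{n+1}|\simeq se^{-ns}|I| .
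\end{equation}
Define $b=b_*$ on $I\times(Q\setminus D)$, $b=b_i$ on $(E_n\setminus E_{n+1})\times D_n^i$ for $n<N$, and $b=b_0$ on $E_N\times D$. This function takes values in $\Gamma$. Off $D$ we have $w=bv$. By \eqref{eq:values} and \eqref{eq:stop}, $|w-bv|\lesssim s|v_n|$ for $t\in E_n\setminus E_{n+1}$, and clearly $|w-bv|\lesssim|v_N|$ for $t\in E_N$. Since $1-2/p=\sigma$, it follows that
\begin{equation}\label{eq:residual}
\|w-bv\|_{L^2(I\times Q)}^2\lesssim s^2\sum_{n<N}se^{-\sigma ns}+e^{-\sigma\ell}\lesssim s^2+e^{-\sigma\ell}.
\end{equation}
There are at least $(p\log K)/s$ integers $n\geq0$ with $ns\leq p\log K$. All of them are less than $N$, and they satisfy $\min(\|v_n\|_2,K)^p\gtrsim e^{ns}$. By \eqref{eq:sizes}, each of them contributes $\gtrsim s|I|$ to the integral below, so that
\begin{equation}\label{eq:vlarge}
\int_I\min(\|v(t)\|_{L^2(Q)},K)^p\,dt\geq c_0|I|\log K
\end{equation}
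with $c_0>0$ independent of $I$, $K$, $\ell$, $N$ and $\delta$.

\noindent\textbf{Step 4}: conclusion.
From \eqref{eq:approx} and $[b]\iota(v)=\iota(bv)$ we get
\[
\|R\|_2\leq\|w-bv\|_2+(1+\Lambda)\delta .
\]
By \eqref{eq:residual}, this is at most $\eps$ if we choose first $\ell$ large, then $N$ large, and then $\delta$ small. The function $y\mapsto\min(y,K)^p$ is Lipschitz with constant $pK^{p-1}$. Hence \eqref{eq:approx} and \eqref{eq:vlarge} imply \eqref{eq:blocklarge} if also $pK^{p-1}\delta\leq1$.
\end{proof}

\subsection{Failure of $L^{p_+}(H^1)$-regularity for variational solutions}

We now place infinitely many blocks on disjoint time intervals. The intervals accumulate from the right, so that by causality each block is disturbed only by its own defect and by the smaller ones.

\begin{theorem}[Failure at the endpoint]\label{thm:endpoint}
In each of the settings \textup{(R)}, \textup{(C)} and \textup{(M)} there are a measurable $b\colon(0,1)\times\R^d\to\Gamma$ with $b(1-t,x)=\overline{b(t,x)}$ and a real $f\in C_c^\infty((0,1)\times\R^d)$ such that the solution $u$ of \eqref{eq:P} with $B=[b]$ satisfies $u\notin L^{p_+}(0,1;H^1(\R^d))$.
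\end{theorem}

\begin{proof}
\textbf{Step 1}: gluing blocks.
For $n\geq1$ let $I_n=(\frac14+2^{-n-3},\frac14+2^{-n-2})$. Fix a real $u_0\in C_c^\infty((0,\frac12)\times\R^d)$ with $u_0(t,x)=x_1$ on $(\frac14,\frac38)\times Q$, and put
\[
f=\partial_tu_0-b_0\Delta u_0 .
\]
Suppose that for each $n$ we are given a block $(\varphi_n,b^{(n)})$ on $I_n$ with defect $\eps_n$, where $0<\eps_{n+1}\leq\eps_n/2$. Let $b=b^{(n)}$ on $I_n\times Q$ and $b=b_0$ on the rest of $(0,\frac12]\times\R^d$. For $t>\frac12$ let $b(t,x)=\overline{b(1-t,x)}$, which is again in $\Gamma$. We claim that the solution $u$ satisfies
\begin{equation}\label{eq:glue}
\|\nabla u-e_1-\nabla\div\varphi_n\|_{L^2(I_n\times Q)}\leq2\eps_n/\lambda\qquad(n\geq1).
\end{equation}

To see this we work on the time interval $(0,\frac12)$. For $F\in L^2((0,\frac12)\times\R^d;\C^d)$ let $\mathcal{S}F$ be the solution of \eqref{eq:P} with forcing term $\div F$. Testing the equation with the solution shows that $\|\nabla\mathcal{S}F\|_2\leq\|F\|_2/\lambda$, and that $\mathcal{S}F$ vanishes up to time $t$ if $F$ does. Put $F_n=\one_{I_n\times Q}(B-b_0)e_1$. The series $\sum_nF_n$ converges in $L^2$ to $(B-b_0)\nabla u_0$, so that
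\[
u-u_0=\mathcal{S}\Big(\sum_nF_n\Big).
\]
Let $R_n$ be the field \eqref{eq:defect} of the $n$-th block, extended by zero, and let $\psi_n=\div\varphi_n$. Then $F_n+R_n=\partial_t\varphi_n-B\nabla\psi_n$, which means that $\psi_n=\mathcal{S}(F_n+R_n)$. Consequently,
\[
\nabla u-\nabla u_0=\sum_{m\geq1}(\nabla\psi_m-\nabla\mathcal{S}R_m)\quad\text{in }L^2 .
\]
On $I_n$ we have $\psi_m=0$ for $m\neq n$. We also have $\mathcal{S}R_m=0$ there for $m<n$, because $I_m$ lies to the right of $I_n$. So the left-hand side of \eqref{eq:glue} is at most $\sum_{m\geq n}\eps_m/\lambda\leq2\eps_n/\lambda$.

\noindent\textbf{Step 2}: choice of the blocks.
We proceed inductively, starting with $\eps_0=1$. For even $n$ take $\eps_n=\eps_{n-1}/2$ and the block $(0,b_0)$. For odd $n$ choose $K_n$ with $c_0|I_n|\log K_n\geq n+2$. Then choose $\eps_n\leq\eps_{n-1}/2$ with $2pK_n^{p-1}\eps_n\leq\lambda$, and take the block from Proposition~\ref{prop:block}. By \eqref{eq:blocklarge}, \eqref{eq:glue} and the Lipschitz bound for $\min(\cdot,K_n)^p$, we have for all odd $n$
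\[
\int_0^1\|\nabla u(t)\|_{L^2(\R^d)}^p\,dt\geq\int_{I_n}\min(\|\nabla u(t)\|_{L^2(Q)},K_n)^p\,dt\geq n .
\]
Hence $u\notin L^p(0,1;H^1(\R^d))$.
\end{proof}

\begin{remark}
By Theorem~\ref{thm:positive}(ii), this solution does belong to the weak space $L^{p_+,\infty}(0,1;H^1(\R^d))$.
\end{remark}

\subsection{Negative result concerning Problem \ref{problem1}}

We can now show that Theorem~\ref{thm:positive}(i) cannot be improved at either end.

\begin{theorem}[Sharpness of the range]\label{thm:sharp}
Let $0<\lambda<\Lambda$ and $q\in(1,\infty)$.
\begin{enumerate}[(i)]
\item For every $d\geq1$ there is a real scalar coefficient $B$, independent of $q$, with $\lambda\leq B\leq\Lambda$ such that \eqref{eq:P} has maximal $L^q$-regularity if and only if
\[
\Big|1-\frac2q\Big|<\frac{2\sqrt{\lambda\Lambda}}{\lambda+\Lambda}.
\]
\item For every $d\geq1$ there is a complex scalar coefficient $B$, and for every $d\geq2$ a real matrix coefficient $B$, independent of $q$ and satisfying \eqref{eq:elliptic}, such that \eqref{eq:P} has maximal $L^q$-regularity if and only if
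\[
\Big|1-\frac2q\Big|<\frac{\lambda}{\Lambda}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Take $B$, $f$ and $u$ from Theorem~\ref{thm:endpoint}, in setting (R) for (i) and in setting (C) or (M) for (ii). For $p_-<q<p_+$ we have maximal $L^q$-regularity by Theorem~\ref{thm:positive}. Two cases remain.

\textbf{Case 1}: $q\geq p_+$. A solution in $\MR_q$ for the forcing term $f$ would belong to $\MR_2$ and so coincide with $u$. But $u\notin\MR_q$.

\textbf{Case 2}: $q\leq p_-$. We argue by duality, as in the proof of \cite[Thm.~2.5]{BMV}. Assume maximal $L^q$-regularity. Let $g\in L^2(0,1;H^{-1})$, and let $z\in\MR_2$ solve \eqref{eq:P} with forcing term $g(1-\cdot)$. Since $\MR_2\subseteq\MR_q$, uniqueness in $\MR_q$ and the closed graph theorem give
\[
\|z\|_{L^q(0,1;H^1)}\leq C\|g\|_{L^q(0,1;H^{-1})}
\]
with $C$ independent of $g$. As $B(1-t)=B(t)^*$, the function $\widetilde z=z(1-\cdot)$ satisfies $-\widetilde z\,'-\div(B^*\nabla\widetilde z)=g$ and $\widetilde z(1)=0$. Integrating by parts in time we obtain
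\[
\Big|\int_0^1\langle g,u\rangle\,dt\Big|=\Big|\int_0^1\langle f,\widetilde z\rangle\,dt\Big|\leq C\|f\|_{L^{q'}(0,1;H^{-1})}\|g\|_{L^q(0,1;H^{-1})} .
\]
Therefore $u\in L^{q'}(0,1;H^1)$. This contradicts Theorem~\ref{thm:endpoint}, because $q'\geq p_-'=p_+$.
\end{proof}

\begin{remark}\label{rem:constant}
The constant in Theorem~\ref{thm:constant} is attained by $L=1-\Delta$ on $X=H^{-1}(\R^d)$, in the sense that the supremum over $T$ of the norms of $\M_L$ on $L^q(0,T;X)$ equals $C_q$. Indeed, let $q>2$ and choose $\lambda/\Lambda=1-2/q$, so that $kC_q=1$. After rescaling time, $\M_{cL}$ on $(0,1)$ becomes $\M_L$ on $(0,c)$. If the supremum were smaller than $C_q$, then \eqref{eq:fixed} could be solved by contraction, contrary to Theorem~\ref{thm:sharp}(ii). The case $q<2$ follows by duality. For $q=2$ take $g$ constant in time and let $T\to\infty$.
\end{remark}

\subsection{Negative result concerning Problem \ref{problem2}}

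By interpolation, every function in $\MR_2$ belongs to $H^{1/2}(0,1;H)$. We use the even intervals $I_n$, which have been idle so far, to exclude any higher order. The blocks oscillate with frequency $\mu$ in space and $\mu^2$ in time. Such oscillations are also the basis of Niebel's example \cite{Niebel}. There their amplitude decays, which gives a H\"older continuous coefficient and failure for $\nu=1$. We keep the amplitude fixed, which gives a rough coefficient and failure for all $\nu>1/2$.

\begin{theorem}[Failure of time regularity]\label{thm:time}
In Theorem~\ref{thm:endpoint} one can arrange in addition that $u\notin H^\nu(0,1;L^2(\R^d))$ for every $\nu>1/2$. In particular, this happens for every $d\geq1$ with a real scalar coefficient arbitrarily close to $1$ and a forcing term in $C_c^\infty((0,1)\times\R^d)$.
\end{theorem}

\begin{proof}
\textbf{Step 1}: oscillating blocks.
Fix $\delta\in(0,1)$ such that $(b_0+\delta a)/(1+\delta a')\in[\lambda,\Lambda]$ for all $a,a'\in[-1,1]$. Let $n$ be even, and fix a nonzero $\chi_n\in C_c^\infty(I_n\times Q)$ with $0\leq\chi_n\leq1$. For $\mu\geq1$ put
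\begin{gather*}
\xi=\chi_n\cos(\mu x_1)\cos(\mu^2t),\qquad\varphi=-\delta\mu^{-2}\xi e_1,\\
b=\frac{b_0+\delta\chi_n\cos(\mu x_1)\sin(\mu^2t)}{1+\delta\xi}.
\end{gather*}
As $\mu\to\infty$ we have, uniformly,
\[
\nabla\div\varphi=\delta\xi e_1+O(1/\mu),\qquad\partial_t\varphi=\delta\chi_n\cos(\mu x_1)\sin(\mu^2t)e_1+O(1/\mu^2).
\]
So $(\varphi,b)$ is a block on $I_n$ with defect $O(1/\mu)$. By the Riemann--Lebesgue lemma,
\begin{equation}\label{eq:correlation}
\iint(1+\partial_1\div\varphi)\,\xi\,dx\,dt\longrightarrow a_n:=\frac\delta4\iint\chi_n^2\,dx\,dt>0 .
\end{equation}

\noindent\textbf{Step 2}: a consequence of time regularity.
Let $\nu\in(\frac12,1]$ and $z\in H^\nu(0,1;L^2)\cap L^2(0,1;H^1)$. Then there is $C_z$ such that $\|z\|_2\leq C_z$ and $\|z(\cdot+h)-z\|_{L^2(0,1-h;L^2)}\leq C_zh^\nu$ for $h\in(0,1)$. Let $\mu\geq4$, $h=\pi/\mu^2<\frac14$ and $\zeta=\partial_1\xi$. We have $\zeta=O(\mu)$ and
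\[
\zeta(t)+\zeta(t+h)=\cos(\mu^2t)\,\partial_1\big[(\chi_n(t)-\chi_n(t+h))\cos(\mu x_1)\big]=O(1/\mu).
\]
Since $\zeta$ is supported in $(h,1-h)\times Q$,
\[
2\iint z\zeta=\int_0^{1-h}\!\!\int_Q\Big((z(t)-z(t+h))\zeta(t)+z(t+h)(\zeta(t)+\zeta(t+h))\Big)\,dx\,dt .
\]
Hence there is $A_n$, depending only on $\chi_n$, such that
\begin{equation}\label{eq:decay}
\Big|\iint\partial_1z\,\xi\,dx\,dt\Big|\leq A_nC_z\,\mu^{1-2\nu}.
\end{equation}

\noindent\textbf{Step 3}: conclusion.
We repeat Step~2 of the proof of Theorem~\ref{thm:endpoint}, changing only the rule for even $n$. For such $n$ choose $\eps_n\leq\eps_{n-1}/2$ with $2\eps_n/\lambda\leq a_n/4$. Take the block from Step~1 with $\mu=\mu_n\geq4$ so large that its defect is at most $\eps_n$, the integral in \eqref{eq:correlation} is at least $3a_n/4$, and $A_n\mu_n^{-1/n}\leq a_n/n$. Write $\xi_n$ for the corresponding $\xi$. The argument for odd $n$ is unaffected, so the conclusion of Theorem~\ref{thm:endpoint} persists. Since $\|\xi_n\|_2\leq1$, estimate \eqref{eq:glue} yields
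\[
\Big|\iint\partial_1u\,\xi_n\,dx\,dt\Big|\geq\frac{a_n}2\qquad(n\text{ even}).
\]
If $u\in H^\nu(0,1;L^2)$ for some $\nu\in(\frac12,1]$, then \eqref{eq:decay} gives $a_n/2\leq C_ua_n/n$ for all even $n$ with $1/n\leq2\nu-1$. This is impossible for large $n$.
\end{proof}

\begin{remark}
The coefficient in Theorem~\ref{thm:endpoint} cannot be continuous as a map from $[0,1]$ to $L^\infty(\R^d)$, since continuity would give maximal regularity for all exponents \cite{PS}. Thus Theorem~\ref{thm:time} complements the result of \cite{Niebel} and does not contain it.
\end{remark}

Some related questions are not settled here. Lemma~\ref{lem:key} uses the Hilbert space structure in an essential way, so it does not give the optimal range for the space-time estimates of \cite{DL}, or for maximal $L^p$-regularity on $W^{-1,q}(\R^d)$ with $q\neq2$. Also, for Problem~\ref{problem1} it would be interesting to know how the range grows under time regularity that is weaker than continuity in the operator norm.

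\end{document}
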